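\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$L^q$-spectrum and phase transitions of DPP]{Stationary determinantal processes: $L^q$-spectrum, phase transitions and multifractal formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
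We prove four results on stationary determinantal measures on $\{0,1\}^\N$. Firstly, the $L^q$-spectrum exists for every symbol and every real $q$, which settles a conjecture of Fan, Liao and Qiu. Secondly, these measures can undergo first-order phase transitions: for every large $q$ there is a symbol, uniformly close to $1/2$, whose spectrum is not differentiable at $q$. Thirdly, the multifractal formalism nevertheless holds for every symbol and at every exponent. Fourthly, the correlation dimension gives the growth rate of the longest common substring for every symbol, with no mixing hypothesis. For the discrete sine process we obtain explicit values.
\end{abstract}

\subjclass[2020]{Primary 60G55, 28A80; Secondary 37D35, 82B26.}
\keywords{stationary determinantal processes, $L^q$-dimensions, phase transitions, multifractal formalism}

\maketitle

\section{Introduction}

\subsection{Stationary determinantal measures}

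Write $\T=\R/\Z$ and $e(t)=e^{2\pi it}$. By a \emph{symbol} we mean a Borel function $f:\T\to[0,1]$ which is neither a.e.\ $0$ nor a.e.\ $1$. A symbol determines a shift-invariant probability measure $\mu_f$ on $\{0,1\}^\N$ through
\[
\mu_f(x_{n_1}=\cdots=x_{n_k}=1)=\det\big(\widehat f(n_i-n_j)\big)_{1\le i,j\le k}
\]
for distinct $n_1,\dots,n_k$; see Lyons and Steif \cite{LS} and Shirai and Takahashi \cite{ST}. The symbol $\mathbf 1_{[0,\rho]}$ gives the discrete sine process of density $\rho$. For a finite word $w$ we write $\mu_f(w)$ for the measure of its cylinder. This number is positive \cite[Theorem 4.2]{LS}. Logarithms are natural, and $h(\mu_f)$ is the entropy of $\mu_f$.

\subsection{The $L^q$-dimensions}

Give $\{0,1\}^\N$ the metric $2^{-\min\{n:\,x_n\ne y_n\}}$, whose balls are the cylinders. The $L^q$-spectrum and the $L^q$-dimensions of $\mu_f$ are
\[
P_f(q)=\lim_{N\to\infty}\frac1N\log\sum_{w\in\{0,1\}^N}\mu_f(w)^q,
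\qquad
\dim_q\mu_f=\frac{-P_f(q)}{(q-1)\log2}\quad(q\neq1),
\]
provided that the limit exists. Fan, Liao and Qiu \cite{FLQ} proved its existence when $q\ge2$ is an integer and either $f\le1/2$ or $f\ge1/2$. They conjectured that it exists for all $f$ and all $q>1$. We prove more. The following condition of Szeg\H{o} type governs negative $q$:
\begin{equation}\label{szego}
\int_\T\log\big(f(1-f)\big)>-\infty .
\end{equation}

\begin{theorem}\label{thm-exist}
Let $f$ be any symbol.
\begin{enumerate}
\item For $q>0$ the limit $P_f(q)$ exists, is finite, and is continuous in $f\in L^1(\T)$.
\item For $q<0$ the limit exists. It is finite if \eqref{szego} holds and is $+\infty$ otherwise.
\item $P_f$ is differentiable at $1$, and $P_f'(1)=-h(\mu_f)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The general existence theorems for R\'enyi entropies, such as that of Haydn and Vaienti \cite{HV}, assume a mixing condition. Here $\psi$-mixing already forces $f\in H^{1/2}(\T)$ \cite{FLQ}. The case of real analytic symbols bounded away from $0$ and $1$ was announced in \cite{FLQ}. For the Shannon entropy, M\'esz\'aros \cite{Me} proved continuity under local convergence of kernels.
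\end{remark}

\subsection{Phase transitions}

The function $P_f$ is convex. It is the pressure of the lattice gas with weights $\mu_f(w)^q$, and a corner of $P_f$ is a first-order phase transition at inverse temperature $q$. There is no corner if $f\in H^{1/2}(\T)$ is bounded away from $0$ and $1$ (Remark \ref{rem-qb}), and there is never one at $q=1$. Our second theorem shows that corners do occur.

\begin{theorem}\label{thm-pt}
There are constants $q_0$ and $C$ such that, for every $q\ge q_0$, there is a symbol $f$ with $|f-\frac12|\le Cq^{-1/2}$ for which $P_f$ is not differentiable at $q$.
\end{theorem}

\begin{remark}
The proof adapts an idea of Israel \cite{Is}, who produced phase transitions for long-range interactions from the Bishop--Phelps theorem. His argument takes place in a linear space of interactions. Ours is a non-linear family, in which a long-range perturbation of the symbol acts only at second order and only with the repulsive sign. The symbol that we obtain is not explicit, and we do not know the best value of $q_0$.
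\end{remark}

\subsection{The multifractal formalism}

For $\alpha\in\R$ set
\[
E_f(\alpha)=\Big\{x:\ \lim_{n\to\infty}\frac{-\log\mu_f(x_0\cdots x_{n-1})}{n}=\alpha\Big\},
\qquad
F_f(\alpha)=\inf_{q\in\R}\big(q\alpha+P_f(q)\big).
\]
Thus $E_f(\alpha)$ is the set where $\mu_f$ has local dimension $\alpha/\log2$.

\begin{theorem}\label{thm-mf}
Let $f$ be any symbol and $\alpha\in\R$. If $F_f(\alpha)=-\infty$, then $E_f(\alpha)$ is empty. Otherwise $E_f(\alpha)$ is non-empty and
\[
\dim_HE_f(\alpha)=F_f(\alpha)/\log2 .
\]
\end{theorem}

Formulas of this kind are known for quasi-Bernoulli measures \cite{BMP} and for asymptotically additive potentials \cite{FH}. When \eqref{szego} fails, as it does for the sine process, some cylinders are super-exponentially small and neither theory applies. For the symbols of Theorem \ref{thm-pt}, the dimension spectrum contains an affine segment.

\subsection{The longest common substring}

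Let $M_n(x,y)$ be the length of the longest word that occurs in both $x_0\cdots x_{n-1}$ and $y_0\cdots y_{n-1}$.

\begin{theorem}\label{thm-lcs}
For any symbol $f$ we have $\dim_2\mu_f>0$, and for $\mu_f\otimes\mu_f$-a.e.\ $(x,y)$,
\[
\lim_{n\to\infty}\frac{M_n(x,y)}{\log n}=\frac{2/\log2}{\dim_2\mu_f}.
\]
\end{theorem}

Barros, Liao and Rousseau \cite{BLR} proved this law for measures that are exponentially $\alpha$-mixing or polynomially $\psi$-mixing; see also the recent work \cite{Sh}. It was deduced in \cite{FLQ} for $f\in H^{1/2+\eps}(\T)$ with values in $[\tau,\frac12]$ or in $[\frac12,1-\tau]$. The sine process is not covered by that result, and for it we get the following values.

\begin{corollary}\label{cor-sine}
Let $f=\mathbf 1_{[0,\rho]}$ with $0<\rho<1$. For every integer $1\le q\le1/\rho$,
\[
P_f(q)=\rho\big((q-1)(\log\rho-1)+q\log q-\log q!\big).
\]
Moreover,
\[
h(\mu_f)=\frac2{\pi^2}\sum_{k\ge1}\frac{\sin^2(\pi\rho k)}{k^2}\log(2\pi k).
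\]
In particular, if $\rho=1/2$, then $M_n(x,y)/\log n\to4$ almost surely.
\end{corollary}

The first formula rests on Gaudin's computation for a finite ring \cite{Ga}, whose link with R\'enyi entropies appears in \cite{SFMP}. Our part is the passage to the stationary measure.

\section{Preliminaries}

For matrices, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_{HS}$ are the operator, trace and Hilbert--Schmidt norms. We write $D(v)$ for the diagonal matrix with diagonal $v$, and $K_J$ for the principal submatrix of $K$ indexed by $J$.

\subsection{Determinantal measures on finite sets}

A \emph{kernel} is a Hermitian $N\times N$ matrix with $0\le K\le I$. Its determinantal measure $\mu_K$ gives probability $\det K_J$ to the event that $w=1$ on $J$. For $w\in\{0,1\}^N$ put $\theta=2w-1$ and
\[
A_K(w)=K+D(w-1)=\tfrac12\big(D(\theta)+2K-I\big).
\]
Then (see \cite{ST,FLQ})
\begin{equation}\label{cyl}
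\mu_K(w)=|\det A_K(w)|=2^{-N}\det\big(I+D(\theta)(2K-I)\big).
\end{equation}
We always have $\|A_K(w)\|\le1$. If $\delta I\le K\le(1-\delta)I$, then $\|A_K(w)^{-1}\|\le1/\delta$.

We use two standard facts \cite{Ly,ST}. The first is that $\mu_K$ is negatively associated. The second concerns conditioning. If $K=\left[\begin{smallmatrix}K_1&\Lambda\\ \Lambda^*&K_2\end{smallmatrix}\right]$ and $\mu_{K_1}(u)>0$, then
\begin{equation}\label{cond}
K^u:=K_2-\Lambda^*A_{K_1}(u)^{-1}\Lambda\ \text{ is a kernel, and }\ \mu_K(uv)=\mu_{K_1}(u)\,\mu_{K^u}(v).
\end{equation}

\begin{lemma}\label{lem-basic}
Let $K,K'$ be kernels and $0<\delta<1/2$.
\begin{enumerate}
\item[(a)] If $\delta I\le K,K'\le(1-\delta)I$, then $|\log\mu_K(w)-\log\mu_{K'}(w)|\le\|K-K'\|_1/\delta$.
\item[(b)] Let $K_\delta=\delta I+(1-2\delta)K$. Flipping the letters of a sample of $\mu_K$ independently with probability $\delta$ gives a sample of $\mu_{K_\delta}$. In particular $\mu_{K_\delta}\ge(1-\delta)^N\mu_K$.
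\item[(c)] If $K\le K'$ and both spectra lie in $(0,1)$, then
\[
\frac{\det K}{\det K'}\le\frac{\mu_K(w)}{\mu_{K'}(w)}\le\frac{\det(I-K)}{\det(I-K')}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Along the segment from $K$ to $K'$, the derivative of $\log|\det A|$ is $\tr(A^{-1}(K'-K))$.

(b) By \eqref{cyl}, $\mu_K(w)=2^{-N}\sum_J\det(2K-I)_J\prod_{x\in J}\theta_x$. The noise multiplies the term indexed by $J$ by $(1-2\delta)^{|J|}$, and $2K_\delta-I=(1-2\delta)(2K-I)$.

(c) We have $\mu_K(w)=\det(I-K)\det L_J$, where $J=\{x:w_x=1\}$ and $L=(I-K)^{-1}-I$. Since $L$ increases with $K$, the upper bound follows. For the lower bound use $\mu_K(w)=\mu_{I-K}(1-w)$.
\end{proof}

\subsection{Toeplitz matrices}

Let $T_N(\phi)=[\widehat\phi(x-y)]_{0\le x,y<N}$. The law of the first $N$ letters under $\mu_f$ is $\mu_{T_N(f)}$, and the spectrum of $T_N(f)$ lies in $(0,1)$. For real $\phi$,
\[
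\|T_N(\phi)\|\le\|\phi\|_\infty,\qquad\|T_N(\phi)\|_{HS}\le\sqrt N\|\phi\|_2,\qquad\|T_N(\phi)\|_1\le N\|\phi\|_{L^1}.
\]
Szeg\H{o}'s theorem \cite{GS} says that $\frac1N\log\det T_N(\phi)\to\int\log\phi\in[-\infty,\infty)$ for bounded $\phi\ge0$. Set
\[
\eps_\ell(f)^2=\sum_{k\in\Z}\min(|k|/\ell,1)\,|\widehat f(k)|^2,
\]
so that $\eps_\ell(f)\to0$ as $\ell\to\infty$. Cut $[0,N)$ into consecutive blocks of length $\ell$, the last one possibly shorter. Let $T_{N,\ell}(f)$ be the corresponding block diagonal part of $T_N(f)$. At most $N\min(|k|/\ell,1)$ entries of the $k$-th diagonal are erased, so
\begin{equation}\label{block}
\|T_N(f)-T_{N,\ell}(f)\|_1\le\sqrt N\,\|T_N(f)-T_{N,\ell}(f)\|_{HS}\le N\eps_\ell(f).
\end{equation}
Write $w^1,w^2,\dots$ for the blocks of $w$. By Lemma \ref{lem-basic}(a), if $\delta\le f\le1-\delta$, then
\begin{equation}\label{block-word}
\Big|\log\mu_f(w)-\sum_j\log\mu_f(w^j)\Big|\le N\eps_\ell(f)/\delta .
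\end{equation}
The same count shows that the upper right $n\times m$ corner $\Lambda$ of $T_{n+m}(f)$ satisfies
\begin{equation}\label{corner}
\|\Lambda\|_{HS}^2\le m\,\eps_m(f)^2 .
\end{equation}

\section{Existence of the $L^q$-spectrum}

\subsection{Positive exponents}

For an $N\times N$ kernel put $p_K(q)=\frac1N\log\sum_w\mu_K(w)^q$. A single weight $\mu_K(w)$ can be very unstable when the spectrum of $K$ approaches $0$ or $1$. The next proposition says that the sum is stable all the same.

\begin{proposition}\label{prop-cont}
For $q>0$ and all $N\times N$ kernels $K,K'$,
\[
|p_K(q)-p_{K'}(q)|\le\omega_q\big(\|K-K'\|_1/N\big),
\]
where $\omega_q(x)=\inf_{0<\delta<1/2}\big(\delta^q-q\log(1-\delta)+qx/\delta\big)$ tends to $0$ as $x\to0$.
\end{proposition}

\begin{proof}
We claim that
\[
q\log(1-\delta)\le p_{K_\delta}(q)-p_K(q)\le\delta^q .
\]
The lower bound follows from Lemma \ref{lem-basic}(b). For $q\ge1$ the upper bound holds because convolution with a probability measure contracts the $\ell^q$-norm. For $q<1$, subadditivity of $x\mapsto x^q$ bounds the difference by $\log(\delta^q+(1-\delta)^q)\le\delta^q$. It remains to compare $K_\delta$ and $K'_\delta$ by Lemma \ref{lem-basic}(a).
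\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}(1)]
For fixed $\ell$ we have $p_{T_{N,\ell}(f)}(q)\to p_{T_\ell(f)}(q)$ as $N\to\infty$. By \eqref{block}, all limit points of $p_{T_N(f)}(q)$ are therefore within $\omega_q(\eps_\ell(f))$ of $p_{T_\ell(f)}(q)$. Letting $\ell\to\infty$ proves existence. Proposition \ref{prop-cont} also gives $|P_f(q)-P_g(q)|\le\omega_q(\|f-g\|_{L^1})$.
\end{proof}

We call a sequence of $m\times m$ kernels $K_m$ \emph{asymptotic to $f$} if $\|K_m-T_m(f)\|_1=o(m)$. For such a sequence, Proposition \ref{prop-cont} gives
\begin{equation}\label{asym}
p_{K_m}(q)\to P_f(q)\qquad(q>0).
\end{equation}

\subsection{Negative exponents}

\begin{proof}[Proof of Theorem \ref{thm-exist}(2)]
The two constant words have measures $\det T_N(f)$ and $\det T_N(1-f)$. If \eqref{szego} fails, one of these is super-exponentially small, so $P_f(q)=+\infty$.

Assume \eqref{szego}, and let $g=\min(\max(f,\delta),1-\delta)$. Apply Lemma \ref{lem-basic}(c) to the pairs $f\le\max(f,\delta)$ and $g\le\max(f,\delta)$. With Szeg\H{o}'s theorem this gives
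\begin{equation}\label{trunc}
\limsup_{N\to\infty}\frac1N\max_{w\in\{0,1\}^N}\Big|\log\frac{\mu_f(w)}{\mu_g(w)}\Big|\le\eta_\delta:=\int_\T\Big|\log\frac fg\Big|+\int_\T\Big|\log\frac{1-f}{1-g}\Big| ,
\end{equation}
and $\eta_\delta\to0$ as $\delta\to0$. By \eqref{block-word}, all limit points of $p_{T_N(f)}(q)$ are within $|q|(\eta_\delta+\eps_\ell(g)/\delta)$ of $p_{T_\ell(g)}(q)$. Let $\ell\to\infty$ and then $\delta\to0$.
\end{proof}

Combining \eqref{trunc} with Lemma \ref{lem-basic}(a) and \eqref{corner} for $g$, we also see that under \eqref{szego}
\begin{equation}\label{almost-mult}
\max_{|u|=n,\ |v|=m}\Big|\log\frac{\mu_f(uv)}{\mu_f(u)\mu_f(v)}\Big|=o(n+m)\qquad(n,m\to\infty).
\end{equation}

\subsection{The exponent $q=1$}

\begin{proof}[Proof of Theorem \ref{thm-exist}(3)]
Let $\ell$ divide $N$, and let $\E$ denote expectation under $\mu_f$. Every function $\phi$ on $\{0,1\}^\ell$ is a difference of two increasing functions. The Cauchy--Schwarz inequality, negative association and Hoeffding's lemma therefore give
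\begin{equation}\label{conc}
\frac1N\log\E\exp\Big(s\sum_j\phi(w^j)\Big)\le\frac s\ell\,\E\phi(w^1)+C_\phi s^2\qquad(s\in\R).
\end{equation}
Let $h_\ell=-\frac1\ell\E\log\mu_f(w^1)$, so that $h_\ell\ge h(\mu_f)$ and $h_\ell\to h(\mu_f)$. Let $0<s<1$.

Put $g=\delta+(1-2\delta)f$. By Lemma \ref{lem-basic}(b) and \eqref{block-word},
\[
\mu_f(w)\le(1-\delta)^{-N}e^{N\eps_\ell(f)/\delta}\prod_j\mu_g(w^j).
\]
We have $\sum_w\mu_f(w)^{1+s}=\E\mu_f(w)^s$ and $\E\log\mu_g(w^1)\le-\ell h_\ell$. So \eqref{conc} yields
\[
P_f'(1+)\le-h_\ell-\log(1-\delta)+\eps_\ell(f)/\delta .
\]
Letting $\ell\to\infty$ and $\delta\to0$, we get $P_f'(1+)\le-h(\mu_f)$.

Next put $b(w)=\prod_j\mu_f(w^j)$. Since $\sum_wb(w)=1$, H\"older's inequality gives
\[
\sum_w\mu_f(w)^{1-s}\le\big(\E\,b(w)^{-s/(1-s)}\big)^{1-s}.
\]
By \eqref{conc}, $P_f(1-s)\le sh_\ell+O(s^2)$, and so $P_f'(1-)\ge-h(\mu_f)$. Convexity finishes the proof.
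\end{proof}

\section{Phase transitions}

For large $q$ and $f=\frac12(1+q^{-1/2}\gamma)$, the weights $\mu_f(w)^q$ are close to those of an antiferromagnetic Ising chain with couplings $|\widehat\gamma(n)|^2$. Long odd distances favour the alternating configuration, and distance $2$ opposes it. This is the competition in the Nagle--Kardar chain \cite{Na,Ka}. We fix a mixture $\nu$ of the two competing phases and choose $\gamma$ so that $\nu$ is as close to equilibrium as possible. Differentiability of $P_f$ will contradict this choice.

\subsection{Two competing phases}

For $\theta\in\{\pm1\}^N$ let $\sigma_x=(-1)^x\theta_x$ and
\[
s(\theta)=\frac1N\Big|\sum_x\sigma_x\Big|,\qquad d(\theta)=\frac1N\#\{0\le x<N-2:\theta_x\ne\theta_{x+2}\}.
\]
Each pair counted by $d$ contains a site where $\sigma$ takes its minority value. Hence $s+d\le1$. Let $H$ be the binary entropy function. At most $2e^{NH((1+s)/2)}$ configurations have a given $s$, and at most $4e^{NH(d)}$ have a given $d$.

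For small $a>0$ put
\[
\beta=1-\frac a2,\qquad h_0=\frac{H(a)}2,\qquad\Xi_0=\frac12+\frac{\beta(1-a)}2,
\]
and for $\kappa\ge0$ put
\[
\psi(\kappa)=\max\Big\{s^2+\beta d:\ s,d\ge0,\ s+d\le1,\ \min\Big(H(d),H\Big(\frac{1+s}2\Big)\Big)\ge h_0-\kappa\Big\}.
\]

\begin{lemma}\label{lem-gap}
If $a$ is small enough, then $\lim_{\kappa\to0}\psi(\kappa)=\psi(0)<\Xi_0$.
\end{lemma}

\begin{proof}
The limit follows from compactness. Let $a'<1/2$ solve $H(a')=h_0$, so that $a'=a/2+o(a)$. For $\kappa=0$ the constraints give $s\le1-2a'$ and $d\le\min(1-a',1-s)$. Since $s^2+\beta(1-s)$ is convex,
\[
\psi(0)\le\max\big(a'^2+\beta(1-a'),\ (1-2a')^2+2\beta a'\big)=1-a+o(a).
\]
On the other hand, $\Xi_0\ge1-3a/4$.
\end{proof}

Fix such an $a$. Let $\nu_1$ be uniform on the two alternating sequences. Under $\nu_2$, let the even and odd subsequences be independent stationary Markov chains which change sign with probability $1-a$. The stationary measure $\nu=\frac12(\nu_1+\nu_2)$ has entropy $h_0$, and
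\begin{equation}\label{nu}
\lim_{N\to\infty}\E_\nu d=\frac{1-a}2,\qquad\E_\nu\theta_x\theta_y=-\frac12\quad(x-y\text{ odd}).
\end{equation}

\subsection{Expansion of the energy}

Fix a small $\delta>0$ and any $q\ge9\delta^{-12}$. In this section the constants in $O(\cdot)$ are absolute. Let $\mathcal B$ be the set of real functions $\gamma$ with mean zero and $|\gamma|\le3\delta^{-2}$. For $\gamma\in\mathcal B$ put $f_\gamma=\frac12(1+q^{-1/2}\gamma)$ and, with $D=D(\theta)$,
\[
V_\gamma(\theta)=\frac qN\log\det\big(I+q^{-1/2}DT_N(\gamma)\big),\qquad
Q_{\phi,\phi'}(\theta)=\frac1N\tr\big(DT_N(\phi)DT_N(\phi')\big).
\]
By \eqref{cyl}, $\mu_{f_\gamma}(w)^q=2^{-qN}e^{NV_\gamma(\theta)}$. Note that $|Q_{\phi,\phi'}|\le\|\phi\|_2\|\phi'\|_2$. The derivative of $V_\gamma$ in the direction $\phi$ is
\[
V'_\gamma[\phi]=\frac{\sqrt q}N\tr\big(R\,T_N(\phi)\big),\qquad R=\big(D+q^{-1/2}T_N(\gamma)\big)^{-1}.
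\]

\begin{lemma}\label{lem-exp}
Let $\gamma\in\mathcal B$, and let $\phi$ be real and bounded with mean zero. Uniformly in $N$ and $\theta$:
\begin{enumerate}
\item[(a)] $V_{\gamma+\phi}=V_\gamma+V'_\gamma[\phi]-\frac12Q_{\phi,\phi}+O(\delta^4\|\phi\|_2^2)$ if $\gamma+\phi\in\mathcal B$;
\item[(b)] $V'_\gamma[\phi]=-Q_{\gamma,\phi}+O(\delta^4\|\gamma\|_2\|\phi\|_2)$, and $V'_\gamma[\gamma]=2V_\gamma+O(\delta^4\|\gamma\|_2^2)$;
\item[(c)] $V'_\gamma[\phi_L]\to0$ whenever $\phi_L\to0$ weakly in $L^2(\T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $q^{-1/2}\|\gamma\|_\infty\le\delta^4$, we have $\|R-D\|=O(\delta^4)$. So the second derivative of $V_\gamma$ is
\[
-\frac1N\tr\big(RT_N(\phi)RT_N(\phi')\big)=-Q_{\phi,\phi'}+O(\delta^4\|\phi\|_2\|\phi'\|_2).
\]
Also $V_0=0$, and $V_0'[\phi]=0$ because $\widehat\phi(0)=0$. Taylor's formula gives (a) and (b).

For (c), expand $R=\sum_{j\ge0}(-q^{-1/2}DT_N(\gamma))^jD$. Replace $\gamma$ by a Fej\'er mean and truncate the series. Given $\eta>0$, this produces a band matrix $R'$ with $\|R'\|\le2$ and $\|R-R'\|_{HS}\le\eta\sqrt N$, whose width $k$ does not depend on $N$ or $\theta$. Hence
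\[
\frac1N|\tr(RT_N(\phi_L))|\le2\sum_{|n|\le k}|\widehat{\phi_L}(n)|+\eta\|\phi_L\|_2 .\qedhere
\]
\end{proof}

Write $\av_j$ for the average over the blocks of length $\ell$. If $\ell$ divides $N$, then \eqref{block-word} gives
\begin{equation}\label{V-block}
|V_\gamma(\theta)-\av_jV_\gamma(\theta^j)|\le4q\,\eps_\ell(f_\gamma).
\end{equation}
For other $N$ the last block adds an error which vanishes as $N\to\infty$. Since $\nu$ is stationary, both of the limits
\[
v(\gamma)=\lim_{N\to\infty}\E_\nu V_\gamma,\qquad\Pi(\gamma)=\lim_{N\to\infty}\frac1N\log\sum_\theta e^{NV_\gamma(\theta)}=P_{f_\gamma}(q)+q\log2
\]
exist. They are $L^2$-Lipschitz on $\mathcal B$ by Lemma \ref{lem-exp}(b). Jensen's inequality gives
\begin{equation}\label{gibbs}
\Pi(\gamma)-v(\gamma)\ge h_0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm-pt}}

We use Stegall's variational principle \cite{St} in the following form. \emph{Let $\Phi$ be lower semicontinuous and bounded below on a non-empty closed bounded convex subset of a real Hilbert space. Then there are vectors $\chi$ of arbitrarily small norm such that $\Phi+\langle\chi,\cdot\rangle$ attains its minimum.}

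\medskip\noindent\emph{Step 1: the symbol.}
Let $\xi(t)=2\cos4\pi t$ and
\[
\mathcal C=\big\{\zeta+b\xi:\ \zeta\text{ real},\ \zeta(t+\tfrac12)=-\zeta(t),\ |\zeta|\le\delta^{-2},\ \delta^2\le b\le\delta^{-2}\big\}\subset\mathcal B .
\]
The function $\zeta$ has only odd frequencies, so it is orthogonal to $\xi$. Choose $\chi\in L^2(\T)$ with $\|\chi\|_2\le\delta^3$ such that
\[
\Psi(\gamma)=\Pi(\gamma)-v(\gamma)+\delta\|\gamma\|_2^2+\langle\chi,\gamma\rangle
\]
attains its minimum on $\mathcal C$. From now on $\gamma=\zeta+b\xi$ is a minimizer and $f=f_\gamma$. Since $V_{\delta^2\xi}=O(\delta^4)$, we have $\Psi(\delta^2\xi)=\log2+O(\delta)$. With \eqref{gibbs} this gives
\[
\|\gamma\|_2\le\delta^{-1/2}.
\]

Suppose, for a contradiction, that $P_f$ is differentiable at $q$. Then
\[
\pi(y)=\lim_{N\to\infty}\frac1N\log\sum_\theta e^{yNV_\gamma(\theta)}=P_f(yq)+yq\log2
\]
has a derivative $v_*$ at $y=1$.

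\medskip\noindent\emph{Step 2: typical configurations have entropy almost $h_0$ or more.}
For $0<\tau\le\delta^2$ let $\gamma_\tau=\gamma-\tau(\gamma-\delta^2\xi)\in\mathcal C$. By Lemma \ref{lem-exp},
\[
V_{\gamma_\tau}=(1-2\tau)V_\gamma+O(\delta\tau).
\]
Moreover $\|\gamma_\tau\|_2\le\|\gamma\|_2$ and $\langle\chi,\gamma_\tau-\gamma\rangle=O(\delta\tau)$. Hence
\[
0\le\Psi(\gamma_\tau)-\Psi(\gamma)\le\pi(1-2\tau)-\pi(1)+2\tau v(\gamma)+O(\delta\tau).
\]
Letting $\tau\to0$ gives $v_*\le v(\gamma)+C_1\delta$ with $C_1$ absolute. By \eqref{gibbs},
\begin{equation}\label{ent-low}
\Pi(\gamma)-v_*\ge h_0-C_1\delta .
\end{equation}

Put $\kappa=(C_1+2)\delta$ and $\Xi=s^2+\beta d\in[0,1]$. We bound the total weight $\sum e^{\ell V_\gamma(\theta)}$ of the $\theta\in\{\pm1\}^\ell$ with $\Xi(\theta)>\psi(\kappa)$. By the definition of $\psi$ and our counting bounds, there are at most $e^{\ell(h_0-\kappa+o(1))}$ such $\theta$. By \eqref{ent-low}, those with $V_\gamma\le v_*+\delta$ weigh at most $e^{\ell(\Pi(\gamma)-\delta+o(1))}$. For $\eta>0$, those with $V_\gamma>v_*+\delta$ weigh at most
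\[
\exp\big(\ell(\pi(1+\eta)-\eta(v_*+\delta)+o(1))\big),
\]
and $\pi(1+\eta)-\eta(v_*+\delta)<\Pi(\gamma)$ when $\eta$ is small. So the total weight is at most $e^{\ell(\Pi(\gamma)-c)}$ for some $c>0$ and all large $\ell$. Fix $0<\tau\le\delta^3$ with $\tau^2\le c$. Then
\begin{equation}\label{tilt}
\limsup_{\ell\to\infty}\frac1\ell\log\sum_{\theta\in\{\pm1\}^\ell}\exp\Big(\ell V_\gamma(\theta)+\ell\,\frac{\tau^2}2\,\Xi(\theta)\Big)\le\Pi(\gamma)+\frac{\tau^2}2\psi(\kappa).
\end{equation}

\medskip\noindent\emph{Step 3: a long-range direction.}
The Rudin--Shapiro signs $r_k=\pm1$ satisfy $|\sum_{k<n}r_ke(kt)|=O(\sqrt n)$ for all $n$ and $t$ \cite{Ru}. For even $L$ put $W(n)=(L-|n|)_+/L^2$ and
\[
B(t)=B_L(t)=\sum_{n\text{ odd}}\sqrt{2W(n)}\;r_{(|n|-1)/2}\;e(nt).
\]
This function is real, $\|B\|_2=1$, and $B_L\to0$ weakly as $L\to\infty$. Summation by parts gives $\|B\|_\infty=O(1)$. By \eqref{nu}, $\E_\nu(-Q_{B,B})\to1/2$ as $N\to\infty$.

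The sequence $W$ is the autocorrelation of $L^{-1}\mathbf 1_{[0,L)}$. Extending $\sigma$ by zero, we get
\[
-Q_{B,B}(\theta)=\frac1N\sum_{x,y}W(x-y)(\sigma_x\sigma_y-\theta_x\theta_y)\le\frac1N\sum_{z\in\Z}\Big(\frac1L\sum_{z\le x<z+L}\sigma_x\Big)^2 .
\]
Let $\ell\le L\le N$, with $\ell$ dividing $N$. All but at most $2\ell$ sites of a window $[z,z+L)\cap[0,N)$ belong to blocks contained in it, and each block is contained in at most $L$ windows. By convexity of the square,
\begin{equation}\label{kac}
-Q_{B,B}(\theta)\le\av_js(\theta^j)^2+O(\ell/L).
\end{equation}
We also have $d(\theta)\le\av_jd(\theta^j)+2/\ell$.

\medskip\noindent\emph{Step 4: the contradiction.}
Put
\[
\widetilde B=(1-\delta^4\zeta^2)B,\qquad\phi=\phi_L=\tau\widetilde B+\frac{\beta\tau^2}{8b}\,\xi .
\]
Then $\gamma+\phi\in\mathcal C$, because $1-\delta^4\zeta^2\le2(1-\delta^2|\zeta|)$ and $\delta^2\le b\le\delta^{-1/2}$. Since $\|\delta^4\zeta^2\|_2\le\delta^{3/2}$, we have $\|\phi-\tau B\|_2=O(\delta\tau)$. Also $\widetilde B\to0$ weakly as $L\to\infty$. Finally, $\widehat\gamma(\pm2)=b$ gives $Q_{\gamma,\xi}=2b(1-2d)+O(b/N)$. So Lemma \ref{lem-exp} yields
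\begin{equation}\label{pert}
V_{\gamma+\phi}=V_\gamma+\frac{\tau^2}2\Big(-Q_{B,B}+\beta d-\frac\beta2\Big)+O(\delta\tau^2)+o(1).
\end{equation}
Here $o(1)$ tends to zero, uniformly in $\theta$, when $N\to\infty$ and then $L\to\infty$.

Averaging \eqref{pert} over $\nu$ gives
\[
\liminf_{L\to\infty}v(\gamma+\phi)\ge v(\gamma)+\frac{\tau^2}2\Big(\Xi_0-\frac\beta2\Big)-O(\delta\tau^2).
\]
Next insert \eqref{V-block} and \eqref{kac} in \eqref{pert}. The resulting upper bound for $\sum_\theta e^{NV_{\gamma+\phi}}$ factorizes over the blocks. Let $N\to\infty$, then $L\to\infty$, then $\ell\to\infty$. By \eqref{tilt},
\[
\limsup_{L\to\infty}\Pi(\gamma+\phi)\le\Pi(\gamma)+\frac{\tau^2}2\Big(\psi(\kappa)-\frac\beta2\Big)+O(\delta\tau^2).
\]
The other two terms of $\Psi$ change by $O(\delta\tau^2)+o(1)$. Indeed, $\langle\gamma,\widetilde B\rangle$ and $\langle\chi,\widetilde B\rangle$ tend to $0$, while $\langle\gamma,\xi\rangle=2b$ and $\langle\chi,\xi\rangle/b=O(\delta)$. Since $\Psi(\gamma+\phi)\ge\Psi(\gamma)$, we conclude that
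\[
\Xi_0\le\psi\big((C_1+2)\delta\big)+O(\delta).
\]
This contradicts Lemma \ref{lem-gap} once $\delta$ is a small enough absolute constant. The theorem follows with $q_0=9\delta^{-12}$ and $C=\frac32\delta^{-2}$. \qed

\begin{remark}\label{rem-qb}
Let $\tau\le f\le1-\tau$. Expand $\log|\det A|$ to second order in the off-diagonal corner $\Lambda$. The linear term vanishes, so
\[
\Big|\log\frac{\mu_f(uv)}{\mu_f(u)\mu_f(v)}\Big|\le\tau^{-2}\sum_{k\ge1}k|\widehat f(k)|^2 .
\]
If also $f\in H^{1/2}(\T)$, then $\mu_f$ is quasi-Bernoulli, and $P_f$ is differentiable on $\R$ by a theorem of Heurteaux \cite{He}. Hence the symbols constructed above lie outside $H^{1/2}(\T)$.
\end{remark}

\section{The multifractal formalism}

Fix a symbol $f$, and write $P=P_f$ and $F=F_f$. The \emph{cost} of a word is $c(w)=-\log\mu_f(w)$, and $c(v|u)=c(uv)-c(u)$. Let $\mathcal I=\R$ if \eqref{szego} holds, and $\mathcal I=(0,\infty)$ otherwise. In the second case $P(0+)\le\log2=P(0)$. So in both cases $F(\alpha)=\inf_{q\in\mathcal I}(q\alpha+P(q))$.

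\subsection{Conditioning on a prefix}

Consider words $u$ of length $n\to\infty$ together with integers $m\le n$. We call such a sequence \emph{admissible} if $c(u)=O(n)$ and $n=O(m)$. Let $K^u$ be the $m\times m$ kernel \eqref{cond} obtained from $T_{n+m}(f)$, so that $c(v|u)=-\log\mu_{K^u}(v)$.

\begin{lemma}\label{lem-prefix}
Along an admissible sequence, $K^u$ is asymptotic to $f$, and $p_{K^u}(q)\to P(q)$ for all $q\in\mathcal I$.
\end{lemma}

\begin{proof}
The eigenvalues of $A=A_{T_n(f)}(u)$ lie in $[-1,1]$, and their product has modulus $e^{-c(u)}$. So for $0<\eta<1$, at most $c(u)/\log(1/\eta)$ of them have modulus below $\eta$. Thus $A^{-1}=X+Y$ with $\|X\|\le1/\eta$ and $\operatorname{rank}Y\le c(u)/\log(1/\eta)$. The matrix $\Lambda^*A^{-1}\Lambda=T_m(f)-K^u$ is a difference of two kernels, so its norm is at most $1$. Weyl's inequalities for singular values and \eqref{corner} give
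\[
\|T_m(f)-K^u\|_1\le\operatorname{rank}Y+\|\Lambda^*X\Lambda\|_1\le\frac{c(u)}{\log(1/\eta)}+\frac{m\,\eps_m(f)^2}\eta .
\]
As $\eta$ is arbitrary, the left side is $o(m)$. The second assertion follows from \eqref{asym} for $q>0$, and from \eqref{almost-mult} for $q\le0$.
\end{proof}

When \eqref{szego} fails, we also need words whose cost per letter is large but bounded.

\begin{lemma}\label{lem-costly}
Suppose that \eqref{szego} fails. For every $M>0$ there is $M'$ with the following property. If $K_m$ is asymptotic to $f$, then for all large $m$ some word $v$ satisfies
\[
Mm\le-\log\mu_{K_m}(v)\le M'm .
\]
\end{lemma}

\begin{proof}
Exchanging the letters if necessary, assume $\int\log f=-\infty$. Let $S=\{f>0\}$. Choose an integer $r\ge2/|S|$. Then choose $0<\delta<1$ with $\int\log(f+\delta)\le-rM-3$, and $0<\kappa<1$ with $\kappa\log(1/\delta)\le1$. Let $j$ be large and $\ell=rj$. Let $J_0\subset[0,m)$ consist of the first $j$ sites of each complete block of length $\ell$, so that $|J_0|\sim m/r$.

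The matrix $T_m(f)_{J_0}$ is block Toeplitz, with $j\times j$ symbol
\[
\Phi(t)=\frac1\ell\sum_{i=0}^{\ell-1}f(t_i)\,z_iz_i^*,\qquad t_i=\frac{t+i}\ell,\qquad z_i=\big(e(-kt_i)\big)_{0\le k<j}.
\]
By Vandermonde's determinant, $\Phi(t)$ is invertible when at least $j$ of the $t_i$ lie in $S$. As a function of $t\in[0,1)$, the proportion of the $t_i$ that lie in $S$ has mean $|S|\ge2/r$. Its variance is $\sum_{k\ne0}|\widehat{\mathbf 1_S}(k\ell)|^2$, which tends to $0$. We may therefore fix $j$ so large that $\Phi$ is singular only on a set of measure less than $\kappa$, and that $\log\det T_j(f+\delta)\le-j(rM+2)$.

By the block Szeg\H{o} theorem \cite{Ti}, the empirical eigenvalue distribution of $T_m(f)_{J_0}$ converges weakly to the average over $t$ of that of $\Phi(t)$. A perturbation of trace norm $o(m)$ does not change this limit. So there is $0<\lambda<1$, independent of the sequence $K_m$, such that for large $m$ the matrix $(K_m)_{J_0}$ has at least $p=\lceil(1-\kappa)|J_0|\rceil$ eigenvalues above $\lambda$. Its principal minors of order $p$ then sum to at least $\lambda^p$. Hence $\det(K_m)_J\ge(\lambda/2)^m$ for some $J\subset J_0$ with $|J|=p$. Some word $v$ equal to $1$ on $J$ has $\mu_{K_m}(v)\ge(\lambda/4)^m$. We take $M'=\log(4/\lambda)$.

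Adding an index multiplies a principal minor of $K_m+\delta I$ by at least $\delta$. With Fischer's inequality, this gives
\begin{align*}
\mu_{K_m}(v)\le\det(K_m+\delta I)_J&\le\delta^{-\kappa|J_0|}\det(K_m+\delta I)_{J_0}\\
&\le e^{|J_0|+o(m)}\big(\det T_j(f+\delta)\big)^{|J_0|/j}.
\end{align*}
The last expression is at most $e^{-(rM+1)|J_0|+o(m)}$, which is below $e^{-Mm}$ for large $m$.
\end{proof}

\subsection{Attainable pairs}

\begin{definition}
A pair $(\alpha,s)\in\R^2$ is \emph{attainable} if, for all $C,\eps>0$, the following holds when $n$ is large enough. Whenever $|u|=n$, $c(u)\le Cn$ and $\eps n\le m\le n$, at least $e^{m(s-\eps)}$ words $v$ of length $m$ satisfy $|c(v|u)-\alpha m|\le\eps m$.
\end{definition}

To prove attainability, it is enough to check this count along every admissible sequence.

\begin{proposition}\label{prop-att}
If $F(\alpha)>-\infty$, then $(\alpha,F(\alpha))$ is attainable.
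\end{proposition}

\begin{proof}
The set of attainable pairs is clearly closed. It is also convex. Indeed, to attain the midpoint of two pairs, use one on the first half of $v$ and the other on the second half. The intermediate prefix is again admissible.

Suppose that $P$ is differentiable at $q\in\mathcal I$, and let $\alpha=-P'(q)$. Then $F(\alpha)=q\alpha+P(q)$. Fix $\eta>0$. By Lemma \ref{lem-prefix} and Chernoff's bound, the words with $|c(v|u)-\alpha m|>\eta m$ carry a vanishing fraction of the sum $\sum_ve^{-qc(v|u)}=e^{m(P(q)+o(1))}$. Every other term is at most $e^{-m(q\alpha-|q|\eta)}$. So there are at least $e^{m(F(\alpha)-|q|\eta-o(1))}$ other terms, and $(\alpha,F(\alpha))$ is attainable.

Let $\alpha_-$ and $\alpha_+\le\infty$ be the infimum and supremum of these values $-P'(q)$. The function $F$ is concave and upper semicontinuous, hence continuous on its domain. It is affine on each interval $[-P'(q+),-P'(q-)]$. By closedness and convexity, the proposition holds for all real $\alpha$ with $\alpha_-\le\alpha\le\alpha_+$. We have $F=-\infty$ below $\alpha_-$, and under \eqref{szego} also above $\alpha_+$.

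There remains the case where \eqref{szego} fails and $\alpha>\alpha_+$. Then $F(\alpha)=F(\alpha_+)=P(0+)=:s\ge0$. Fix $M>\alpha+1$, take $M'$ from Lemma \ref{lem-costly}, and fix an integer $k\ge M'+\alpha$. Build $v$ from left to right out of $k$ nearly equal pieces, by the following rule.
\begin{itemize}
\item If the part of $v$ built so far has cost, given $u$, less than $\alpha$ times its length, append one word given by Lemmas \ref{lem-prefix} and \ref{lem-costly}.
\item Otherwise append any of the words that witness the attainability of $(\alpha_+,s)$.
\end{itemize}
All prefixes that occur are admissible. Each step moves the cost towards $\alpha$ times the length, possibly overshooting it. Therefore $|c(v|u)-\alpha m|\le(M'+\alpha)m/k+o(m)$. It follows that the pieces of the first kind have total length at most $(\alpha+1)m/M+o(m)$. So the rule produces at least
\[
\exp\big(ms(1-(\alpha+1)/M)-o(m)\big)
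\]
words. Taking $M$ large and then $k$ large shows that $(\alpha,s)$ is attainable.
\end{proof}

\subsection{Proof of Theorem \ref{thm-mf}}

Let $q\in\mathcal I$ and $\eps>0$. At most $e^{N(q\alpha+P(q)+|q|\eps+o(1))}$ words of length $N$ satisfy $|c(w)-\alpha N|\le\eps N$. Every point of $E_f(\alpha)$ begins with such a word for all large $N$. Hence $E_f(\alpha)$ is empty if $F(\alpha)<0$, and $\dim_HE_f(\alpha)\le F(\alpha)/\log2$ otherwise.

Now let $s=F(\alpha)>-\infty$ and $C=\alpha+2$. We use a Moran construction. Start from one word of large length $n_0$ and cost at most $n_0\log2$. Put $m_k=\lceil\eps_kn_k\rceil$ and $n_{k+1}=n_k+m_k$. Here $\eps_k\le1/2$ decreases to $0$ so slowly that the defining property of the attainable pair $(\alpha,s)$ applies to $(C,\eps_k,n_k)$. Extend each word $u$ of length $n_k$ by all words $v$ of length $m_k$ with $|c(v|u)-\alpha m_k|\le\eps_km_k$. The bound $c(u)\le Cn_k$ is preserved, so the construction continues forever.

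Let $G$ be the non-empty set of limit points. For $x\in G$ we have $c(x_0\cdots x_{n_k-1})/n_k\to\alpha$. Cost increases with length and $n_{k+1}/n_k\to1$, so $G\subset E_f(\alpha)$. Consider the measure on $G$ that chooses each extension uniformly. It gives every cylinder of length $n_k$ mass at most
\[
\exp\Big(-\sum_{i<k}m_i(s-\eps_i)\Big)=e^{-n_k(s-o(1))}.
\]
The mass distribution principle gives $\dim_HG\ge s/\log2$. \qed

\section{Applications: common substrings and the sine process}

\subsection{The longest common substring}

Let $Z_m=\sum_{|w|=m}\mu_f(w)^2$ and $h_2=-P_f(2)=\log2\cdot\dim_2\mu_f$. Put $\rho=\int f$. Hadamard's inequality, applied to the ones or to the zeros of $w$, gives $\mu_f(w)\le\max(\rho,1-\rho)^{|w|/2}$. Hence $h_2>0$.

The next lemma replaces the mixing hypothesis. For $|w|=m$ write $R(w)=A_{T_m(f)}(w)^{-1}$.

\begin{lemma}\label{lem-good}
There is a set $\mathcal G\subset\{0,1\}^m$ such that $\sum_{w\in\mathcal G}\mu_f(w)^2\ge\frac34Z_m$ and $\|R(w)\|\le4m^2$ for all $w\in\mathcal G$.
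\end{lemma}

\begin{proof}
Let $\mathcal G$ consist of the words whose measure cannot be multiplied by more than $2m$ by flipping one or two letters. A word has at most $m^2$ such modifications. So the words outside $\mathcal G$ contribute at most $m^2(2m)^{-2}Z_m$.

By \eqref{cyl}, flipping the letter at $x$, or the letters at $x$ and $y$, multiplies the measure by
\[
|1-\theta_xR_{xx}|\qquad\text{or}\qquad\big|(1-\theta_xR_{xx})(1-\theta_yR_{yy})-\theta_x\theta_y|R_{xy}|^2\big| ,
\]
respectively. Therefore all entries of $R(w)$ have modulus at most $4m$ when $w\in\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lcs}]
As in \cite{BLR}, we use the first two moments. Fix $0<\eps<1$. For $m=\lceil(2+\eps)\log n/h_2\rceil$, the probability that $M_n\ge m$ is at most $n^2Z_m=n^{-\eps+o(1)}$.

Now let $m=\lfloor(2-\eps)\log n/h_2\rfloor$. For $k\ge m$ put
\[
\Lambda_k=[\widehat f(x-y-k)]_{0\le x,y<m},\qquad\lambda_k=16m^4\|\Lambda_k\|_{HS}^2 .
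\]
Parseval's identity gives $\sum_k\lambda_k\le16m^6$. Let $w,w'\in\mathcal G$. By the Schur complement formula, as in \cite{FLQ}, the probability of seeing $w$ at position $i$ and $w'$ at position $i+k$ is
\[
\mu_f(w)\mu_f(w')\big|\det\big(I-R(w')\Lambda_k^*R(w)\Lambda_k\big)\big|\le\mu_f(w)\mu_f(w')\,e^{\lambda_k}.
\]
Call a distance $k\ge1$ forbidden if $k<m$ or $\lambda_k>1$. At most $17m^6$ distances are forbidden. A greedy choice gives a set $S\subset[0,n-m]$ of $a=n^{1-o(1)}$ positions with no forbidden distance. Within $S$ we have $e^{\lambda_k}\le1+2\lambda_k\le3$.

Let $X$ count the triples $(i,j,w)\in S\times S\times\mathcal G$ such that $w$ occurs in $x$ at $i$ and in $y$ at $j$. Put $Z=\sum_{w\in\mathcal G}\mu_f(w)^2$. Then $\E X=a^2Z=n^{\eps-o(1)}$. Sort the pairs of triples according to whether they share two, one or no positions, and use $\sum_{w\in\mathcal G}\mu_f(w)^3\le Z^{3/2}$. This gives
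\[
\E X^2\le a^2Z+6a^3Z^{3/2}+(a^2+64am^6)^2Z^2 .
\]
By Chebyshev's inequality, the probability that $M_n<m$ is at most $n^{-\eps/2+o(1)}$. The Borel--Cantelli lemma along $n=2^j$ and the monotonicity of $M_n$ give $M_n/\log n\to2/h_2$ almost surely.
\end{proof}

\subsection{The discrete sine process}

\begin{proof}[Proof of Corollary \ref{cor-sine}]
Let $n=\lfloor\rho L\rfloor$, and let $K_L$ be the $L\times L$ projection with entries
\[
K_L(x,y)=\frac1L\sum_{k=0}^{n-1}e\big(-k(x-y)/L\big).
\]
The trace $\tr(K_LT_L(f))$ is the sum of the values of the $L$-th Fej\'er mean of $f$ at the points $k/L$, $0\le k<n$. It therefore equals $\rho L+o(L)$. Since $\tr K_L^2$ and $\tr T_L(f)^2$ are at most $\rho L$, we get $\|K_L-T_L(f)\|_{HS}^2=o(L)$. So $K_L$ is asymptotic to $f$.

The measure $\mu_{K_L}$ lives on words with $n$ ones. If the ones are at $x_1,\dots,x_n$, then
\[
\mu_{K_L}(w)=L^{-n}\prod_{i\ne j}|e(x_i/L)-e(x_j/L)| .
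\]
For positive integers $q$ with $q(n-1)<L$, Gaudin's formula \cite{Ga} (see also \cite{SFMP}) states that
\[
\sum_w\mu_{K_L}(w)^q=\frac{(qn)!}{n!\,(q!)^n\,L^{n(q-1)}} .
\]
Stirling's formula and \eqref{asym} give the value of $P_f(q)$. For $\rho=1/2$ we find $h_2=1/2$, so the limit in Theorem \ref{thm-lcs} is $4$.

The functions $p_{K_L}$ are convex and converge to $P_f$, which is differentiable at $1$. Hence $-p_{K_L}'(1)\to h(\mu_f)$. Two distinct sites $x,y$ are both occupied with probability $(n/L)^2-|K_L(x,y)|^2$. Moreover,
\[
\prod_{k=1}^{L-1}|1-e(k/L)|=L,\qquad\sum_{k=1}^{L-1}|K_L(k,0)|^2=\frac nL-\frac{n^2}{L^2}.
\]
Consequently
\[
-p'_{K_L}(1)=\sum_{k=1}^{L-1}|K_L(k,0)|^2\log\big(L|1-e(k/L)|\big).
\]
Represent the residues $k$ in $(-L/2,L/2]$. Then $|K_L(k,0)|\le1/(2|k|)$ and $4|k|\le L|1-e(k/L)|\le2\pi|k|$. Dominated convergence gives the stated series.
\end{proof}

\begin{thebibliography}{99}

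\bibitem{BLR} V. Barros, L. Liao and J. Rousseau, On the shortest distance between orbits and the longest common substring problem, \emph{Adv. Math.} 344 (2019).

\bibitem{BMP} G. Brown, G. Michon and J. Peyri\`ere, On the multifractal analysis of measures, \emph{J. Stat. Phys.} 66 (1992).

\bibitem{FLQ} S. Fan, L. Liao and Y. Qiu, Stationary determinantal processes: $\psi$-mixing property and $L^q$-dimensions, arXiv:1911.04718.

\bibitem{FH} D.-J. Feng and W. Huang, Lyapunov spectrum of asymptotically sub-additive potentials, \emph{Comm. Math. Phys.} 297 (2010).

\bibitem{Ga} M. Gaudin, Gaz coulombien discret \`a une dimension, \emph{J. Physique} 34 (1973).

\bibitem{GS} U. Grenander and G. Szeg\H{o}, \emph{Toeplitz Forms and Their Applications}, University of California Press, 1958.

\bibitem{HV} N. Haydn and S. Vaienti, The R\'enyi entropy function and the large deviation of short return times, \emph{Ergodic Theory Dynam. Systems} 30 (2010).

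\bibitem{He} Y. Heurteaux, Estimations de la dimension inf\'erieure et de la dimension sup\'erieure des mesures, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 34 (1998).

\bibitem{Is} R. B. Israel, Existence of phase transitions for long-range interactions, \emph{Comm. Math. Phys.} 43 (1975).

\bibitem{Ka} M. Kardar, Crossover to equivalent-neighbor multicritical behavior in arbitrary dimensions, \emph{Phys. Rev. B} 28 (1983).

\bibitem{Ly} R. Lyons, Determinantal probability measures, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 98 (2003).

\bibitem{LS} R. Lyons and J. E. Steif, Stationary determinantal processes: phase multiplicity, Bernoullicity, entropy, and domination, \emph{Duke Math. J.} 120 (2003).

\bibitem{Me} A. M\'esz\'aros, Limiting entropy of determinantal processes, \emph{Ann. Probab.} 48 (2020).

\bibitem{Na} J. F. Nagle, Ising chain with competing interactions, \emph{Phys. Rev. A} 2 (1970).

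\bibitem{Ru} W. Rudin, Some theorems on Fourier coefficients, \emph{Proc. Amer. Math. Soc.} 10 (1959).

\bibitem{Sh} S. Shaabanian, Almost sure asymptotics of the longest common substring, arXiv:2612.01436.

\bibitem{ST} T. Shirai and Y. Takahashi, Random point fields associated with certain Fredholm determinants II: fermion shifts and their ergodic and Gibbs properties, \emph{Ann. Probab.} 31 (2003).

\bibitem{St} C. Stegall, Optimization of functions on certain subsets of Banach spaces, \emph{Math. Ann.} 236 (1978).

\bibitem{SFMP} J.-M. St\'ephan, S. Furukawa, G. Misguich and V. Pasquier, Shannon and entanglement entropies of one- and two-dimensional critical wave functions, \emph{Phys. Rev. B} 80 (2009).

\bibitem{Ti} P. Tilli, A note on the spectral distribution of Toeplitz matrices, \emph{Linear Multilinear Algebra} 45 (1998).

\end{thebibliography}

\end{document}
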